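\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tor}{\mathbb T^N}
\newcommand{\Id}{\mathbb I}
\newcommand{\bS}{\mathbb S}
\newcommand{\bq}{\mathbf q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
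\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathscr T}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}

\title{Strong solutions to the stochastic compressible Navier--Stokes system with vacuum and critical initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the barotropic compressible Navier--Stokes system on the torus, forced by a nonlinear multiplicative noise, has a unique maximal strong pathwise solution for rough initial data that may contain vacuum. In three dimensions it suffices that $0\le\vr_0\in B^{3/2}_{2,1}$ has positive mass and that $u_0\in B^{1/2}_{2,1}$. These spaces are scaling critical, and the density ceases to depend continuously on $u_0$ if $B^{1/2}_{2,1}$ is replaced by $B^{1/2}_{2,r}$ with $r>1$. In two dimensions we cover all subcritical Sobolev exponents. No smallness or compatibility condition is imposed. The proof is carried out in Lagrangian coordinates. In place of the usual Lipschitz bound for the velocity, it uses a bound for the $2$-variation in time of the deformation gradient.
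\end{abstract}

\section{Introduction}

A random force in the momentum balance is a standard model for unresolved influences on a fluid. For compressible viscous fluids, global weak martingale solutions were constructed by Breit and Hofmanov\'a \cite{BH} and by Smith \cite{Sm}. Their uniqueness is unknown, but those satisfying the energy inequality agree with a sufficiently regular solution as long as one exists \cite{BFHrel}. One would therefore like to know which data give rise to a strong solution.

The basic result is due to Breit, Feireisl and Hofmanov\'a \cite{BFH}, see also \cite{BFHbook}. In dimension $N$ they obtain a unique maximal strong pathwise solution provided
\[
\vr_0>0,\qquad (\vr_0,u_0)\in W^{k,2}\times W^{k,2},\qquad k\in\mathbb N,\quad k>\tfrac N2+3 .
\]
For $N=3$ this means five derivatives. Related results are known for the compressible Euler system \cite{BM,KTW} and for liquid crystals \cite{WQ}. The weakest regularity assumptions we know of in three dimensions are those of Del Sarto, Hieber and Z\"ochling \cite{DHZ}, who treat a free boundary problem with transport noise and a prescribed additive force in Lagrangian coordinates. They take $\vr_0\in W^{1,q}$ bounded away from zero and $u_0\in B^{2-2/p}_{q,p}$ with $\frac2p+\frac3q<1$, so that $u_0$ is still continuously differentiable. For incompressible fluids, in contrast, a stochastic theory in critical spaces is available \cite{AV}.

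The deterministic compressible theory goes further in two separate directions. Cho, Choe and Kim \cite{CCK} admit vacuum, for $\vr_0\in W^{1,q}$, $q>3$, and $u_0\in W^{2,2}$ subject to a compatibility condition. That condition was removed by Gong, Li, Liu and Zhang \cite{GLLZ} and by Huang \cite{Hu}, and the theory now covers $u_0\in W^{1,2}$. Away from vacuum, Danchin \cite{Da07,Da14} reaches the critical spaces $B^{N/p}_{p,1}\times B^{N/p-1}_{p,1}$, $1<p<2N$. It was suggested in \cite[Remark 2.8]{BFH} that optimal stochastic results might be found in the framework of \cite{CCK}. We obtain such a result, and show that in three dimensions vacuum, critical regularity and multiplicative noise can be admitted simultaneously. To our knowledge this is new even without noise.

We work on the flat torus $\tor$, $N=1,2,3$, with the system
\begin{align}
\D\vr+\Div(\vr u)\,\D t&=0,\label{P1}\\
\D(\vr u)+\big[\Div(\vr u\otimes u)+a\nabla\vr^\gamma\big]\D t&=\Div\bS(\nabla u)\,\D t+\mathbb G(\vr,\vr u)\,\D W,\label{P2}\\
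\vr(0)=\vr_0,\qquad(\vr u)(0)&=\vr_0u_0.\label{P3}
\end{align}
Here $a>0$, $\gamma\ge1$, $W$ is a cylindrical Wiener process, and
\[
\bS(\nabla u)=\mu\big(\nabla u+\nabla^tu-\tfrac23\Div u\,\Id\big)+\lambda\Div u\,\Id,\qquad\mu>0,\ \lambda\ge0.
\]
Our main result, Theorem \ref{main}, gives a unique maximal strong pathwise solution for every noise satisfying the standing hypotheses of \cite{BFH}. It applies, in particular, whenever $\vr_0\ge0$ has positive mass and one of the following holds:
\begin{itemize}
\item $N=3$, $\nabla\vr_0\in L^{3,1}$ (for instance $\vr_0\in B^{3/2}_{2,1}$), and $u_0\in B^{1/2}_{2,1}$;
\item $N=2,3$ and $(\vr_0,u_0)\in W^{k,2}\times W^{k-1,2}$ for some real $k>\frac N2$;
\item $\vr_0\in W^{1,q}$ for some $q>\max\{N,2\}$, and $u_0\in W^{1,2}$.
\end{itemize}

Both deterministic theories rest on a bound for $\int\|\nabla u\|_{L^\infty}\D t$. With vacuum, this bound comes from differentiating the momentum equation in time, which the noise forbids. At critical regularity, it comes from maximal $L^1$-regularity, which uses a positive lower bound for the density. We avoid the bound altogether. We estimate a fractional time derivative of the Lagrangian velocity, of order less than $\frac12$ and hence compatible with Brownian paths. This controls the $2$-variation in time of the deformation gradient, and that is enough to close the nonlinear estimates.

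Several ingredients come from earlier work. The contraction in Lagrangian coordinates follows Danchin \cite{Da14}. Testing against functions of finite $2$-variation is a form of Young integration \cite{Yo} and of the $U^2$--$V^2$ duality used for dispersive equations \cite{KT,HHK}. The functional in Subsection \ref{s:reg} is that of Hoff \cite{Ho} and Desjardins \cite{De}, and the identity behind Subsection \ref{s:flow} is a variant of the effective viscous flux identity \cite{Li}. Infinite sequences of stopping times with summable exit probabilities have been used for incompressible fluids in \cite{AKX}.

Section \ref{s:prel} contains the precise statements. We solve the Lagrangian system in Section \ref{s:lag} and return to \eqref{P1}--\eqref{P3} in Section \ref{s:proof}.

\section{Preliminaries and main result}\label{s:prel}

\subsection{Analytic framework}

We write $H^k=W^{k,2}(\tor)$, $\|\cdot\|_p$ for the norm of $L^p(\tor)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The symbols $B^s_{2,r}$ and $L^{3,1}$ denote Besov and Lorentz spaces, and $L^pE$ denotes $L^p$ in time with values in $E$. Scalar, vector and matrix valued spaces are not distinguished.

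Throughout the paper we fix a space $Y$ and a number $s$ of one of the following two types, and call such a pair \emph{admissible}:
\begin{itemize}
\item[(a)] $N=3$, $Y=L^{3,1}$, $s=\frac12$; in this case we put $q=3$;
\item[(b)] $Y=L^q$, where $\max\{N,2\}<q<\infty$ and $\max\{N,2\}\big(\frac12-\frac1q\big)<s<1$.
\end{itemize}
For $N=3$, case (b) allows every $q\in(3,6)$. We set
\[
m=\frac2{1-s},\qquad \cB=\{b\in L^\infty:\nabla b\in Y\},\qquad\|b\|_\cB=\|b\|_\infty+\|\nabla b\|_Y .
\]
We shall use the following standard facts.
\begin{enumerate}
\item We have $\|g\|_Y\lesssim\|g\|_2^{1-s}\|g\|_{q_*}^s$, where $q_*=6$ if $N=3$, and $q_*$ is large and finite otherwise. In case (a) this follows from $L^{3,1}=(L^2,L^6)_{1/2,1}$. Since $H^1\hookrightarrow L^{q_*}$, we get $B^s_{2,1}\hookrightarrow Y$ and
\begin{equation}\label{key}
\|\vr w\|_Y\le c(\|\vr\|_\infty)\,\|\sqrt\vr\,w\|_2^{1-s}\|w\|_{H^1}^s\qquad\text{for }\vr\ge0.
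\end{equation}
\item The space $\cB$ is a Banach algebra of continuous functions, and $|\int b|+\|\nabla b\|_Y$ is an equivalent norm; see \cite{St} for case (a). By the Sobolev and interpolation inequalities,
\begin{gather}
\|w\nabla b\|_2+\|bw\|_{H^1}\lesssim\|b\|_\cB\|w\|_{H^1},\label{mult}\\
\|w\|_\cB\lesssim\|w\|_{H^1}^{1-s}\|w\|_{H^2}^s,\qquad\|\nabla w\|_4^2\lesssim\|w\|_{H^1}^{1-s}\|w\|_{H^2}^{1+s}.\label{GN}
\end{gather}
\item Composition with a $C^1$-diffeomorphism is bounded on $Y$, $\cB$ and $H^1$. It depends strongly continuously on the diffeomorphism, because continuous functions are dense in $Y$ and in $L^2$.
\item The Lam\'e operator $\cL=-\Div\bS(\nabla\,\cdot)=-\mu\Delta-(\lambda+\frac\mu3)\nabla\Div$ satisfies $\langle\cL w,w\rangle\ge\mu\|\nabla w\|_2^2$. We let $\cL^{-1}$ and $\Delta^{-1}$ annihilate constants. By the Mikhlin theorem and interpolation, $\nabla^2\cL^{-1}$ is bounded on $Y$ and on $\cB$, and $\nabla\cL^{-1}$ maps $Y$ into $\cB$. The same holds for $\Delta^{-1}$.
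\end{enumerate}

\subsection{Stochastic framework}

Let $(\Omega,\fF,(\fF_t)_{t\ge0},\PP)$ be a stochastic basis satisfying the usual conditions, and let $W=(W_k)_{k\ge1}$ be a sequence of independent $(\fF_t)$-Brownian motions. The noise is
\[
\mathbb G(\vr,\bq)\,\D W=\sum_kG_k(x,\vr,\bq)\,\D W_k,
\]
where $G_k\in C^3(\tor\times[0,\infty)\times\R^N;\R^N)$ satisfy
\begin{equation}\label{G}
G_k(\cdot,0,0)=0,\qquad|\nabla^l_{x,\vr,\bq}\nabla_{\vr,\bq}G_k|\le\alpha_k\quad(l=0,1,2),\qquad\sum_k\alpha_k^2<\infty .
\end{equation}
This follows from the hypotheses of \cite[Theorem 2.7]{BFH}. It also covers the model case $G_k=\mathbf a_k(x)\vr+\mathbb A_k(x)\bq$. We introduce the $N\times(1+N)$ matrices
\[
\Gamma_k(x,\vr,\bq)=\int_0^1(\nabla_{\vr,\bq}G_k)(x,r\vr,r\bq)\,\D r,
\]
so that
\[
G_k(x,\vr,\vr u)=\vr\,\Gamma_k(x,\vr,\vr u)[1,u].
\]
Here $[1,u]$ is a column vector in $\R^{1+N}$. The functions $\nabla_{\vr,\bq}G_k$, $\Gamma_k$ and $\nabla_x\Gamma_k$ are bounded and Lipschitz, with constants $\lesssim\alpha_k$.

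\subsection{Main result}

For $0\le t\le\tau$ put
\[
\cN_u(t,\tau)=\|u\|_{L^\infty(t,\tau;H^1)}+\|u\|_{L^2(t,\tau;H^2)} .
\]

\begin{Definition}[Local strong pathwise solution]\label{d:loc}
A triplet $(\vr,u,\ft)$ is a local strong pathwise solution of \eqref{P1}--\eqref{P3} if $\ft$ is a stopping time, $\vr$ and $u$ are progressively measurable, and almost surely
\begin{itemize}
\item $0<\ft<\infty$, $\vr\ge0$ and $\vr\in C([0,\ft];\cB)$;
\item the velocity satisfies
\begin{equation}\label{class}
\int_0^\ft t^{1/m}\,\cN_u(t,\ft)\,\frac{\D t}t<\infty;
\end{equation}
\item for a.e. $t\in(0,\ft)$,
\begin{align*}
\vr(t)&=\vr_0-\int_0^t\Div(\vr u)\,\D r,\\
(\vr u)(t)&=\vr_0u_0-\int_0^t\big[\Div(\vr u\otimes u)+a\nabla\vr^\gamma+\cL u\big]\D r+\int_0^t\mathbb G(\vr,\vr u)\,\D W .
\end{align*}
\end{itemize}
\end{Definition}

Condition \eqref{class} says that $u\in L^\infty H^1\cap L^2H^2$ away from $t=0$, with the initial singularity that the heat flow has for data in $B^s_{2,1}$. Let $I_k=(2^{-k-1}\ft,2^{-k}\ft)$. By monotonicity of $\cN_u$, the numbers $c_k=|I_k|^{1/m}\cN_u(2^{-k-1}\ft,\ft)$ are summable, and \eqref{GN} gives
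\begin{equation}\label{ck}
\|u\|_{L^m(I_k;H^1)}+\|u\|_{L^2(I_k;\cB)}+\|u\|_{L^1(I_k;H^2)}\le c(\ft)\,c_k .
\end{equation}
Thus all drift terms belong to $L^1(0,\ft;L^2)$, and the equations hold pointwise a.e. They define a representative $\vr u\in C([0,\ft];L^2)$ of the momentum, which we always use. Velocities that agree for a.e. $t$ are identified.

\begin{Definition}[Maximal strong pathwise solution]\label{d:max}
A quadruplet $(\vr,u,(\ft_R)_{R\in\mathbb N},\ft)$ is a maximal strong pathwise solution if each $(\vr,u,\ft_R)$ is a local strong pathwise solution, $\ft_R\uparrow\ft\in(0,\infty]$, and
\begin{equation}\label{blow}
\sup_{t<\ft}\|\vr(t)\|_\cB+\int_0^\ft\|u\|_{H^1}^m\,\D t=\infty\qquad\text{a.s. on }[\ft<\infty].
\end{equation}
\end{Definition}

By \eqref{ck} and \eqref{blow}, a maximal solution has $\ft_R<\ft$ for every $R$.

\begin{Theorem}\label{main}
Let $(Y,s)$ be admissible and let \eqref{G} hold. Let $(\vr_0,u_0)$ be an $\fF_0$-measurable random variable in $\cB\times B^s_{2,1}$ such that $\vr_0\ge0$ and $\int\vr_0\,\D x>0$ a.s. Then \eqref{P1}--\eqref{P3} has a maximal strong pathwise solution $(\vr,u,(\ft_R),\ft)$. Every local strong pathwise solution is a restriction of it; in particular, $(\vr,u,\ft)$ is unique.

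If $u_0\in H^1$ a.s., then $u\in L^\infty(0,\ft_R;H^1)\cap L^2(0,\ft_R;H^2)$ a.s. for all $R$. If $\vr_0>0$, then $\vr>0$ on $[0,\ft)$.
\end{Theorem}

Positive mass is necessary for uniqueness, since for $\vr\equiv0$ every spatially constant velocity is a solution. In case (a) we have $m=4$. The homogeneous norms of the data and of the quantities in \eqref{blow} are then invariant under the scaling $(\vr,u)\mapsto(\vr,\sigma u)(\sigma^2t,\sigma x)$. The next statement shows that the summation index of the critical velocity space cannot be raised, even without noise and vacuum.

\begin{Proposition}\label{sharp}
Let $N=3$, $\mathbb G=0$ and $\vr_0\equiv1$. There is $T_0>0$ such that, for all sufficiently small $u_0\in B^{1/2}_{2,1}$, the solution exists on $[0,T_0]$ and satisfies $\|\vr(t)-1\|_\infty\lesssim\|u_0\|_{B^{1/2}_{2,1}}$ there. On the other hand, there are smooth data $u_0^n$ and times $t_n\to0$ such that
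\[
u_0^n\to0\ \text{ in }B^{1/2}_{2,r}\text{ for every }r>1,\qquad\liminf_{n\to\infty}\|\vr^n(t_n)-1\|_\infty>0.
\]
In particular, continuous dependence fails in $H^k$ for every $k\le\frac12$.
\end{Proposition}

\begin{Remark}
The solutions of \cite{BFH} satisfy Definition \ref{d:loc}, so they are restrictions of ours. If $\ft<\infty$ and $\|u\|_{W^{2,\infty}}$ were bounded near $\ft$, the method of characteristics would bound $\|\vr\|_\cB$. Hence \eqref{blow} implies the blow-up of $\|u\|_{W^{2,\infty}}$, which is the criterion used in \cite{BFH}.
\end{Remark}

\begin{Remark}
We do not reach the two-dimensional endpoint $B^1_{2,1}\times B^0_{2,1}$, nor the critical velocity spaces with $p>2$ that are known for the deterministic problem without vacuum. We do not study propagation of higher regularity, and we do not claim that $\nabla u\in L^1L^\infty$.
\end{Remark}

\subsection{Rewriting the equations in Lagrangian coordinates}

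With a vector field $v(t,y)$ we associate
\[
X=y+\int_0^tv\,\D r,\qquad M=\nabla X=(\partial_jX_i)_{ij},\qquad J=\det M,\qquad U=\Big(X,\frac{\vr_0}J,\frac{\vr_0v}J\Big),
\]
and the coefficients
\[
\cA(M)D=\bS(DM^{-1})\cof M,\qquad\Pi(M)=a\vr_0^\gamma J^{-\gamma}\cof M,\qquad F_k(v)=\Gamma_k(U)[1,v],
\]
where $\cof M=J(M^{-1})^t$. We have $\cA(\Id)=\bS$. The map $\cA(M)$ is symmetric, because $\cA(M)D:D'=J\,\bS(DM^{-1}):(D'M^{-1})$. The Lagrangian system is
\begin{equation}\label{Lag}
\D(\vr_0v)=\Div\big(\cA(M)\nabla v-\Pi(M)\big)\D t+\vr_0F(v)\,\D W,\qquad(\vr_0v)(0)=\vr_0u_0 .
\end{equation}
Equations of this type are understood in integrated form, in $H^{-1}$, for a.e. $t$.

\begin{Lemma}\label{equiv}
Let $\tau$ be a finite stopping time and let $v\in L^2(0,\tau;H^1)$ be progressively measurable. Suppose that $M\in C([0,\tau];\cB)$ and that each $X(t)$ is a diffeomorphism of $\tor$, with inverse $Z(t)$. Put $u=v\circ Z$. Then an adapted $\vr\in C([0,\tau];\cB)$ solves \eqref{P1}--\eqref{P3} together with $u$, in $H^{-1}$, if and only if $\vr=(\vr_0/J)\circ Z$ and $v$ solves \eqref{Lag}.
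\end{Lemma}

\begin{proof}
Let $\phi,\psi$ be smooth. Since $\partial_tJ=J(\Div u)\circ X$, we have $\partial_t(J\,\psi\circ X)=J\,(\Div(\psi u))\circ X$. Differentiating $\langle\phi\circ Z,\psi\rangle=\langle\phi,J\,\psi\circ X\rangle$ gives the first of the identities
\begin{equation}\label{transp}
\partial_t(\phi\circ Z)=-u\cdot\nabla(\phi\circ Z),\qquad\partial_t(\phi\circ X)=(u\cdot\nabla\phi)\circ X .
\end{equation}
The second is the chain rule. As $\nabla Z=M^{-1}\circ Z\in C([0,\tau];\cB)$, both right-hand sides lie in $L^2H^1$ by \eqref{mult}. Thus $\phi\circ Z$ and $\phi\circ X$ are adapted and absolutely continuous in $H^1$. The product rule applies, without correction term, to their pairing with an It\^o process in $H^{-1}$.

Test \eqref{P1} and \eqref{P2} with $\phi\circ Z$. The convective terms cancel by \eqref{transp}, and the substitution $x=X(t,y)$ yields $J\,\vr\circ X=\vr_0$ and \eqref{Lag}. Conversely, testing these two relations with $\phi\circ X$ and substituting $y=Z(t,x)$ yields \eqref{P1}--\eqref{P3}.
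\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}

The degenerate coefficient $\vr_0$ in \eqref{Lag} does not depend on time. The linearized equation can therefore be estimated by the Fourier transform in $t$, with no lower bound on $\vr_0$. This gives $\frac s2$ time derivatives of $v$ in $H^1$ and, up to the contribution of the data, $\frac{1+s}2$ time derivatives of $\sqrt{\vr_0}\,v$ in $L^2$. By \eqref{key}, $\vr_0v$ then has exactly half a time derivative in $Y$. Inverting $\cL$ transfers this regularity to $M$ in the algebra $\cB$, and $M$ turns out to have finite $2$-variation. Such functions act as multipliers on all the spaces involved, so \eqref{Lag} can be solved by iteration.

An It\^o estimate for a Galerkin approximation then gives \eqref{class}. For uniqueness we show that every solution in the sense of Definition \ref{d:loc} has a flow of the above regularity. Finally, \eqref{blow} follows from a bound for the expected reciprocal of the life span.

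\section{The Lagrangian system}\label{s:lag}

In this section we assume that, for a deterministic constant $K$,
\begin{equation}\label{K}
\vr_0\ge0,\qquad\|\vr_0\|_\cB\le K,\qquad\int\vr_0\,\D y\ge\frac1K\qquad\text{a.s.}
\end{equation}
Constants may depend on $K$ and on the fixed parameters, but not on $u_0$ or the stochastic basis. By \eqref{K} and the Poincar\'e inequality,
\begin{equation}\label{poinc}
\|w\|_{H^1}\lesssim\|\nabla w\|_2+\|\sqrt{\vr_0}\,w\|_2 .
\end{equation}
Our aim is the following result.

\begin{Theorem}\label{lagthm}
Assume \eqref{K} and the hypotheses of Theorem \ref{main}. There are a stopping time $0<\tau\le1$ and a progressively measurable solution $v$ of \eqref{Lag} on $[0,\tau]$ such that, a.s.,
\[
M\in C([0,\tau];\cB),\qquad\|M-\Id\|_\infty\le\tfrac12,\qquad\int_0^\tau t^{1/m}\cN_v(t,\tau)\,\frac{\D t}t<\infty .
\]
If $u_0\in H^1$ a.s., then $\cN_v(0,\tau)<\infty$ a.s. and
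\begin{equation}\label{life}
\E\big[\tau^{-1}\big]\le c(K)\,\E\big[(1+\|u_0\|_{H^1})^m\big].
\end{equation}
\end{Theorem}

\subsection{Regularity in time}

For a normed space $E$ and $\phi:\R\to E$ put
\[
[\phi]_{2}=\sup_{t_0<\dots<t_n}\Big(\sum_i\|\phi(t_i)-\phi(t_{i-1})\|_E^2\Big)^{1/2},\qquad\|\phi\|_{V^2E}=\sup_t\|\phi(t)\|_E+[\phi]_2 .
\]
We write $[\phi]_{2,I}$ and $V^2(I;E)$ if times are restricted to an interval $I$. The space $V^2\cB$ is a Banach algebra, and the indicators $\ind_I$ of intervals are uniformly bounded in it. Writing an integral over $\R$ as an integral over $(0,|h|)$ of a sum along an arithmetic progression, we find
\begin{equation}\label{nik}
\|\phi(\cdot+h)-\phi\|_{L^2(\R;E)}\le|h|^{1/2}[\phi]_2 .
\end{equation}

Let $S_j$, $j\in\mathbb Z$, be the Fourier multiplier $\chi(2^{-j}\xi)$ in the \emph{time} variable, where $\chi\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, and let $k_j$ be the kernel of $\Delta_j$. A function has \emph{frequency $2^j$} if its time spectrum lies in the support of the symbol of $\Delta_j$. For $H=L^2$ or $H^1$ we use the norm
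\[
\|f\|_{B^{s/2}_{2,1}H}=\sum_{j\ge0}2^{js/2}\|\Delta_jf\|_{L^2H}\simeq\|f\|_{L^2H}+\sum_{n\ge0}2^{ns/2}\sup_{|h|\le2^{-n}}\|f(\cdot+h)-f\|_{L^2H}.
\]

Now let $E=Y$ or $\cB$. For $\psi\in L^2$ put $\|\psi\|_{E'}=\sup\{\langle\psi,b\rangle:\|b\|_E\le1\}$. The unit ball of $E$ is convex and closed in $L^2$. Hence, by the Hahn--Banach theorem,
\begin{equation}\label{HB}
\|b\|_E=\sup\{\langle\psi,b\rangle:\psi\in L^2,\ \|\psi\|_{E'}\le1\}\qquad\text{for all }b\in L^2.
\end{equation}
Our substitute for the norm of $L^1E$ is defined, for $f\in L^2(\R;L^2)$, by
\[
\|f\|_{*E}=\sup\Big\{\int_\R\langle f,\phi\rangle\,\D t:\ \phi\in L^2(\R;L^2),\ \|\phi\|_{V^2E'}\le1\Big\}\in[0,\infty].
\]
It is lower semicontinuous on $L^2L^2$. By transposition, a time independent operator that is bounded on $L^2$ and from $E_1$ to $E_2$ is bounded from $\|\cdot\|_{*E_1}$ to $\|\cdot\|_{*E_2}$.

\begin{Lemma}\label{time}
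Let $E\in\{Y,\cB\}$ and $H\in\{L^2,H^1\}$.
\begin{itemize}
\item[(i)] We have $\|f\|_{*E}\le\|f\|_{L^1E}$ and $\|\int_0^\cdot f\,\D r\|_{V^2E}\lesssim\|f\|_{*E}$.
\item[(ii)] We have $\|bf\|_{*E}\lesssim\|b\|_{V^2\cB}\|f\|_{*E}$ and $\|bf\|_{B^{s/2}_{2,1}H}\lesssim\|b\|_{V^2\cB}\|f\|_{B^{s/2}_{2,1}H}$.
\item[(iii)] If $f=\sum_{j\ge0}f_j$ in $L^2L^2$ and $f_j$ has frequency $2^j$, then
\[
\|\ind_{[0,1]}f\|_{*E}\lesssim\sum_j2^{-j/2}\|f_j\|_{L^2E}.
\]
If the sum is finite, then $\|\ind_If\|_{*E}\to0$ as $|I|\to0$, $I\subset[0,1]$.
\item[(iv)] If $\beta:=\frac2q>\frac12$, then for every bounded interval $I$
\[
\|\ind_I\partial_t\Theta\|_{*Y}\lesssim|I|^{\beta-1/2}\|\partial_t\Theta\|_{L^2(I;L^2)}^\beta\|\Theta\|_{L^2(I;L^\infty)}^{1-\beta}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The first bound is immediate. If $\sum_i\|\psi_i\|_{E'}^2\le1$, the step function $\sum_i\psi_i\ind_{[t_{i-1},t_i)}$ has norm at most $3$ in $V^2E'$. Testing with it and using \eqref{HB} gives the second bound.

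(ii) The first bound follows from $\|b\phi\|_{V^2E'}\lesssim\|b\|_{V^2\cB}\|\phi\|_{V^2E'}$. For the second, let $\|b\|_{V^2\cB}\le1$ and $|h|\le2^{-n}$. By \eqref{mult} and \eqref{nik},
\[
\|(bf)(\cdot+h)-bf\|_{L^2H}\lesssim\|f(\cdot+h)-f\|_{L^2H}+\|f-S_nf\|_{L^2H}+2^{-n/2}\|S_nf\|_{L^\infty H}.
\]
By Bernstein's inequality, the last two terms are $\lesssim\sum_j\min\{1,2^{(j-n)/2}\}\|\Delta_jf\|_{L^2H}$. Multiply by $2^{ns/2}$ and sum over $n$, using $0<s<1$.

(iii) For $j\ge1$, \eqref{nik} gives
\[
\int\langle f_j,\phi\rangle\,\D t=\int\langle f_j,\phi-S_{j-2}\phi\rangle\,\D t\lesssim2^{-j/2}\|f_j\|_{L^2E}[\phi]_2 .
\]
For $j=0$ use (i). The estimate now follows from (ii) and lower semicontinuity. The last assertion holds for finite sums by (i), and the tail of the series is small uniformly in $I$.

(iv) Both sides are invariant under affine changes of time, so let $I=[0,1]$. Denote the two norms on the right by $A_1$ and $A_0$. Subtract from $\Theta$ its time average, reflect it at the endpoints and cut it off. This gives an extension to $\R$ with $\|\partial_t\Theta\|_{L^2L^2}\lesssim A_1$ and $\|\Theta\|_{L^2L^\infty}\lesssim A_0$. Since $\|g\|_Y\lesssim\|g\|_2^\beta\|g\|_\infty^{1-\beta}$, we get $\|\Delta_j\partial_t\Theta\|_{L^2Y}\lesssim A_1^\beta(2^jA_0)^{1-\beta}$. Now apply (iii).
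\end{proof}

Let $\cD$ consist of all $f$ that vanish for $t\notin[0,1]$ and satisfy
\[
\|f\|_\cD=\|f\|_{B^{s/2}_{2,1}L^2}+\|f\|_{*\cB}<\infty,\qquad\lim_{|I|\to0}\|\ind_If\|_{*\cB}=0 .
\]
Let $\cE$ consist of all $v\in B^{s/2}_{2,1}H^1$ that vanish for $t\notin[0,1]$ and have $\nabla v\in\cD$. We set
\[
\|v\|_\cE=\|v\|_{B^{s/2}_{2,1}H^1}+\|\nabla v\|_{*\cB},\qquad\|v\|_{\cE_t}=\sup_{r\le t}\|\ind_{[0,r]}v\|_\cE .
\]
By lower semicontinuity and Lemma \ref{time}(ii), $\cD$ and $\cE$ are Banach spaces, $V^2\cB$ acts on $\cD$ by multiplication, and $V^2\R$ acts on $\cE$.

A direct computation gives $\|\ind_I\|_{B^{s/2}_{2,1}}\lesssim|I|^{1/m}$ for $|I|\le1$. By density of smooth functions in the Besov space, it follows that $\|\ind_Iv\|_\cE\to0$ as $|I|\to0$ for each $v\in\cE$. Thus $t\mapsto\|v\|_{\cE_t}$ is nondecreasing, continuous, and zero at $t=0$. It is adapted if $v$ is progressively measurable, since the norms are lower semicontinuous, hence Borel, on $L^2H^1$.

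\begin{Lemma}\label{emb}
If $v\in\cE$, then $M=\Id+\int_0^\cdot\nabla v\,\D r$ is continuous in $\cB$ and
\[
\|M-\Id\|_{V^2\cB}+\|v\|_{L^mH^1}+\int_0^1t^{1/m}\|v\|_{H^1}\frac{\D t}t\lesssim\|v\|_\cE .
\]
If $s>\frac12$, then also $\|v\|_{L^2L^\infty}\lesssim\|v\|_\cE$.
\end{Lemma}

\begin{proof}
The assertions on $M$ follow from Lemma \ref{time}(i). For $\Delta_jv$ in place of $v$, the other two terms are $\lesssim2^{js/2}\|\Delta_jv\|_{L^2H^1}$ by the Bernstein and H\"older inequalities; the integral is split at $t=2^{-j}$. Sum over $j$.

Next, $\nabla\Delta_jv=k_j'*M$ and $\int k_j'=0$. So \eqref{nik} yields $\|\nabla\Delta_jv\|_{L^2L^\infty}\lesssim2^{j/2}\|v\|_\cE$. For $N\le3$ we have $\|w\|_\infty\lesssim\|w\|_6+\|w\|_6^{2/3}\|\nabla w\|_\infty^{1/3}$. Hence $\|\Delta_jv\|_{L^2L^\infty}\lesssim2^{j(1-2s)/6}\|v\|_\cE$, which is summable if $s>\frac12$.
\end{proof}

\subsection{The linear equation}

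For progressively measurable $f$ and $F=(F_k)$ that vanish for $t>1$, consider
\begin{equation}\label{lin}
\D(\vr_0v)+\cL v\,\D t=\Div f\,\D t+\vr_0F\,\D W,\qquad(\vr_0v)(0)=\vr_0u_0 .
\end{equation}
Let $P_n$ be the $L^2$-projection onto the trigonometric polynomials of degree at most $n$. A nonzero polynomial cannot vanish on an open set, so $w\mapsto P_n(\vr_0w)$ is invertible on the range of $P_n$. For fixed $n$ the inverse is bounded uniformly over the densities satisfying \eqref{K}, since these form a compact subset of $L^2$.

\begin{Lemma}\label{energy}
(i) Let $u_0\in L^2$ and $f\in L^2L^2$ a.s., and let $\E\int\sum_k\|F_k\|_2^2\,\D t<\infty$. Then \eqref{lin} has a progressively measurable solution
\[
v=\cS_1u_0+\cS_2f+\cS_3F,\qquad e^{-t}v\in L^2(0,\infty;H^1)\ \text{a.s.},
\]
where the $\cS_i$ are linear and $\cS_1,\cS_2$ act path by path. For any stopping time $\tau$, a solution in $L^2(0,\tau;H^1)$ is uniquely determined by the data on $[0,\tau]$.

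(ii) Let $\widetilde\cA(t,y)$ and $\widetilde\Gamma_k(t,y)$ be progressively measurable, with $|\widetilde\cA-\bS|\le\mu/2$ and $|\widetilde\Gamma_k|\le\alpha_k$. Let $\tau\le1$ be a stopping time. If a progressively measurable $w\in L^2(0,\tau;H^1)$ solves
\[
\D(\vr_0w)=\Div(\widetilde\cA\nabla w)\,\D t+\vr_0\sum_k\widetilde\Gamma_k[0,w]\,\D W_k,\qquad(\vr_0w)(0)=0,
\]
then $w=0$ on $[0,\tau]$.
\end{Lemma}

\begin{proof}
(i) The difference $w$ of two solutions satisfies $\vr_0w+\cL\eta=0$ with $\eta=\int_0^tw\,\D r$. Testing with $w=\partial_t\eta$ gives $\|\sqrt{\vr_0}w\|_2^2+\frac12\frac{\D}{\D t}\langle\cL\eta,\eta\rangle=0$. Hence $w=0$ by \eqref{poinc}.

For existence, suppose first that all data are square integrable in $\omega$. In the range of $P_n$, solve the linear It\^o equation
\[
\D v_n=\mathbf a_n\,\D t+P_nF\,\D W,\qquad P_n(\vr_0\mathbf a_n)=-\cL v_n+P_n\Div f,\qquad v_n(0)=P_nu_0 .
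\]
Apply It\^o's formula to $\|\sqrt{\vr_0}v_n\|_2^2$, use \eqref{poinc}, and pass to a weak limit. We obtain a solution such that, for a.e. $t$,
\begin{equation}\label{en}
\E\Big[\|\sqrt{\vr_0}v(t)\|_2^2+\mu\int_0^t\|\nabla v\|_2^2\Big]\le\E\Big[\|\sqrt{\vr_0}u_0\|_2^2+\int_0^t\Big(\frac{\|f\|_2^2}\mu+\sum_k\|\sqrt{\vr_0}F_k\|_2^2\Big)\Big].
\end{equation}
For $F=0$ the construction is deterministic, and the whole sequence converges weakly by uniqueness. So no moments of $u_0$ or $f$ are needed.

(ii) By stopping we may assume that $\|w\|_{L^2(0,\tau;H^1)}$ is bounded. On $[0,\tau]$, $w$ agrees with the solution $v$ of \eqref{lin} for $u_0=0$, $f=\ind_{[0,\tau]}(\widetilde\cA-\bS)\nabla w$ and $F_k=\ind_{[0,\tau]}\widetilde\Gamma_k[0,w]$. In \eqref{en} the term with $f$ is absorbed on the left, and Gronwall's lemma gives $v=0$.
\end{proof}

For $\theta\in(s,1)$, to be fixed in Subsection \ref{s:nl}, put
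\[
\|F\|_\cG^2=\int_0^1\sum_k\|F_k\|_{H^\theta}^2\,\D t .
\]
In the following estimates, solutions are restricted to $[0,1]$ and extended by zero.

\begin{Proposition}\label{maxreg}
For $2\le p<\infty$ and $0<T\le1$,
\begin{gather}
\|\cS_1u_0\|_\cE\lesssim\|u_0\|_{B^s_{2,1}},\qquad\|\cS_2f\|_\cE\lesssim\|f\|_\cD,\qquad\E\|\cS_3F\|_\cE^p\lesssim\E\|F\|_\cG^p,\label{mr}\\
\|\cS_1u_0\|_{\cE_T}\lesssim T^{1/m}\|u_0\|_{H^1}.\label{short}
\end{gather}
In each case the solution belongs to $\cE$ a.s. when the datum belongs to the space on the right.
\end{Proposition}

\begin{proof}
Put $\mathcal P=\vr_0(\partial_t+1)+\cL$. The function $\tilde v=\ind_{t>0}\,e^{-t}v\in L^2(\R;H^1)$ satisfies, in distributions on $\R$,
\[
\mathcal P\tilde v=\Div(e^{-t}f)+\vr_0\Phi,\qquad\Phi=u_0\delta_0+e^{-t}\partial_t\int_0^{t\vee0}F\,\D W .
\]
Multiplication by $\ind_{[0,1]}e^{\pm t}$ is bounded on $\cD$ and $\cE$. It therefore suffices to estimate $\ind_{[0,1]}\tilde v$.

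\emph{Step 1: one frequency.} Let $w\in L^2H^1$ have frequency $2^j$, and let $\mathcal Pw=g_1+\vr_0g_0$. We claim that
\begin{equation}\label{block}
\|w\|_{L^2H^1}+2^{-j(1+s)/2}\|\vr_0(\partial_t+1)w\|_{L^2Y}\lesssim R:=\|g_1\|_{L^2H^{-1}}+2^{-j/2}\|g_0\|_{L^2L^2}.
\end{equation}
Take the Fourier transform in time and test with the complex conjugate of $\hat w(\xi)$. The real and imaginary parts, together with \eqref{poinc}, give
\[
\|\hat w\|_{H^1}^2+(1+|\xi|)\|\sqrt{\vr_0}\hat w\|_2^2\lesssim\|\hat g_1\|_{H^{-1}}\|\hat w\|_{H^1}+\|\hat g_0\|_2\|\sqrt{\vr_0}\hat w\|_2 .
\]
By Plancherel's theorem, $\|w\|_{L^2H^1}+2^{j/2}\|\sqrt{\vr_0}w\|_{L^2L^2}\lesssim R$. The same holds for $2^{-j}(\partial_t+1)w$. Applying \eqref{key} to the latter function proves \eqref{block}.

\emph{Step 2: the operator $\cS_2$.} Let $\Phi=0$ and $\tilde f=e^{-t}f$. Then
\[
\nabla\tilde v=\nabla\cL^{-1}\Div\tilde f-\sum_j\nabla\cL^{-1}\big(\vr_0(\partial_t+1)\Delta_j\tilde v\big)\qquad\text{in }L^2L^2.
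\]
The first term is bounded in $\cD$ by $c\|f\|_\cD$. By \eqref{block},
\[
\sum_j\Big(2^{js/2}\|\Delta_j\tilde v\|_{L^2H^1}+2^{-j/2}\|\vr_0(\partial_t+1)\Delta_j\tilde v\|_{L^2Y}\Big)\lesssim\sum_j2^{js/2}\|\Delta_j\tilde f\|_{L^2L^2}\lesssim\|f\|_\cD .
\]
Lemma \ref{time}(iii) completes the estimate.

\emph{Step 3: splitting the data.} Let $f=0$ and $\Phi_j=\Delta_j\Phi$. Denote by $Q_j$ the projection onto the spatial Fourier modes of modulus at most $2^{j/2}$. Put $w_j=(\partial_t+1)^{-1}Q_j\Phi_j$. Then
\begin{align*}
\mathcal P(\Delta_j\tilde v-w_j)&=-\cL w_j+\vr_0(1-Q_j)\Phi_j,\\
\cL\Delta_j\tilde v&=\vr_0(1-Q_j)\Phi_j-h_j,\qquad h_j:=\vr_0(\partial_t+1)(\Delta_j\tilde v-w_j).
\end{align*}
The function $h_j$ has frequency $2^j$, and \eqref{block} gives
\begin{equation}\label{Rj}
\begin{gathered}
2^{js/2}\|\Delta_j\tilde v\|_{L^2H^1}+2^{-j/2}\|h_j\|_{L^2Y}\lesssim R_j,\\
R_j:=2^{js/2}\big(2^{-j}\|Q_j\Phi_j\|_{L^2H^1}+2^{-j/2}\|(1-Q_j)\Phi_j\|_{L^2L^2}\big).
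\end{gathered}
\end{equation}
Since $\nabla\tilde v=\sum_j\nabla\cL^{-1}\cL\Delta_j\tilde v$, it remains to sum the $R_j$ and to control the terms $(1-Q_j)\Phi_j$.

\emph{Step 4: the operator $\cS_3$.} Let $u_0=0$. As $B^s_{2,1}\hookrightarrow Y$ and $s<\theta<1$,
\[
R_j+2^{-j/2}\|(1-Q_j)\Phi_j\|_{L^2Y}\lesssim2^{-j(\theta-s)/2}\,2^{-j/2}\|\Phi_j\|_{L^2H^\theta}.
\]
Integration by parts gives $\hat\Phi(\xi)=\int_0^1e^{-(1+i\xi)t}F\,\D W$. By the Burkholder--Davis--Gundy inequality, $\E\|\hat\Phi(\xi)\|_{H^\theta}^p\lesssim\E\|F\|_\cG^p$ uniformly in $\xi$. Plancherel's theorem and Minkowski's inequality then yield
\[
\big(\E\|\Phi_j\|_{L^2H^\theta}^p\big)^{1/p}\lesssim2^{j/2}\big(\E\|F\|_\cG^p\big)^{1/p}.
\]
Sum the geometric series and apply Lemma \ref{time}(iii).

\emph{Step 5: the operator $\cS_1$.} Let $F=0$. By density we may take $u_0$ to be a trigonometric polynomial. Now $\Phi_j=k_j(t)u_0$ and $\|k_j\|_{L^2(\R)}\lesssim2^{j/2}$, so
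\[
\sum_jR_j\lesssim\sum_j2^{js/2}\big(2^{-j/2}\|Q_ju_0\|_{H^1}+\|(1-Q_j)u_0\|_2\big)\lesssim\|u_0\|_{B^s_{2,1}} .
\]
Thus Lemma \ref{time}(iii) applies to $\sum_j\nabla\cL^{-1}h_j$. The remaining sum is finite, and we rearrange it as
\[
\sum_j(1-Q_j)\Phi_j=\sum_l\Big(\sum_{j\le l}k_j\Big)(Q_{l+1}-Q_l)u_0 .
\]
The inner sum is the kernel of $S_l$, whose norm in $L^1(\R)$ does not depend on $l$. Hence the norm of this expression in $L^1Y$ is $\lesssim\sum_l\|(Q_{l+1}-Q_l)u_0\|_{B^s_{2,1}}\lesssim\|u_0\|_{B^s_{2,1}}$. Lemma \ref{time}(i) completes the proof of \eqref{mr}.

To prove \eqref{short}, choose $j$ with $2^{-j}\simeq T$ and put $u_1=Q_ju_0$. Then
\[
\|u_0-u_1\|_{B^s_{2,1}}+T\|\nabla u_1\|_\cB\lesssim T^{1/m}\|u_0\|_{H^1},
\]
and therefore $\|\ind_{[0,T]}u_1\|_\cE\lesssim T^{1/m}\|u_0\|_{H^1}$. On $[0,T]$ we have $\cS_1u_1=u_1+\cS_2(\ind_{[0,T]}\bS(\nabla u_1))$. So \eqref{short} follows from \eqref{mr}.
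\end{proof}

\subsection{The nonlinear terms}\label{s:nl}

Equation \eqref{Lag} is \eqref{lin} with $F=F(v)$ and
\[
f=f(v)=(\cA(M)-\bS)\nabla v-\Pi(M).
\]
We fix $s<\theta<\vartheta<1$ so close to $s$ that $\kappa=\min\{1,3(1-\vartheta)\}$ satisfies
\begin{equation}\label{expo}
\vartheta(1-s)<\kappa s,\qquad\text{and}\qquad\kappa=1\ \text{ if }s\le\tfrac12 .
\end{equation}
This is possible because the inequality is strict at $\vartheta=s$.

\begin{Lemma}\label{nonlin}
There are $\delta_1,\eta_0>0$ such that, for $t\le1$ and $v_1,v_2\in\cE$ with $\|v_i\|_{\cE_t}\le\delta\le\delta_1$,
\begin{align}
\|\ind_{[0,t]}(f(v_1)-f(v_2))\|_\cD&\lesssim(\delta+t^{1/m})\|v_1-v_2\|_{\cE_t},\label{lipf}\\
\|\ind_{[0,t]}(F(v_1)-F(v_2))\|_\cG&\lesssim t^{\eta_0}\|v_1-v_2\|_{\cE_t}.\label{lipF}
\end{align}
Moreover, $\|\ind_{[0,t]}f(0)\|_\cD+\|\ind_{[0,t]}F(0)\|_\cG\lesssim t^{1/m}$.
\end{Lemma}

\begin{proof}
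Replace $v_i$ by $\ind_{[0,t]}v_i$. Near $\Id$, the maps $M\mapsto M^{-1}$, $J^{-1}$, $\cA(M)$, $J^{-\gamma}\cof M$ are given by convergent power series. They are therefore Lipschitz on a small ball around $\Id$ in the Banach algebra $V^2\cB$. Also $\vr_0^\gamma\in\cB$, as $\gamma\ge1$, and $\|\ind_{[0,t]}\|_\cD\lesssim t^{1/m}$. The assertions on $f$ now follow from Lemmas \ref{time}(ii) and \ref{emb}.

For the noise, let $\Lambda$ be a component of $\nabla_{\vr,\bq}G_k$, $\Gamma_k$ or $\nabla_x\Gamma_k$, and put $\ell=1+\|v\|_{H^1}$. Whenever $\|M-\Id\|_\cB$ is small, \eqref{mult} gives
\begin{equation}\label{Lam}
\|\Lambda(U)\|_\infty\lesssim\alpha_k,\qquad\|\nabla(\Lambda(U))\|_2\lesssim\alpha_k\ell .
\end{equation}
By interpolation, a spatial increment of $\Lambda(U)$ of step $h$ has norm $\lesssim\alpha_k(\ell|h|)^\vartheta$ in $L^{2/\vartheta}$. H\"older's inequality then bounds the increments of $\Lambda(U)w$ in $L^2$. Since $B^\vartheta_{2,\infty}\hookrightarrow H^\theta$ and $H^1\hookrightarrow L^6$, we get
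\[
\|\Lambda(U)w\|_{H^\theta}\lesssim\alpha_k\big(\|w\|_{H^1}+\ell^\vartheta\|w\|_{2/(1-\vartheta)}\big)\lesssim\alpha_k\big(\|w\|_{H^1}+\ell^\vartheta\|w\|_{H^1}^\kappa\|w\|_\infty^{1-\kappa}\big).
\]
By \eqref{expo}, $\frac{\vartheta+\kappa}m+\frac{1-\kappa}2=\frac12(1+\vartheta(1-s)-\kappa s)<\frac12$. So there is $\eta_0>0$ such that, if $\|\ell\|_{L^m(0,t)}\lesssim1$,
\begin{equation}\label{prod}
\|\Lambda(U)w\|_{L^2(0,t;H^\theta)}\lesssim\alpha_kt^{\eta_0}\big(\|w\|_{L^m(0,t;H^1)}+\ind_{\{s>1/2\}}\|w\|_{L^2(0,t;L^\infty)}\big).
\end{equation}

Now let $v=v_2+r(v_1-v_2)$, $0\le r\le1$. Where $\vr_0>0$ we have $F_k(v)=JG_k(U)/\vr_0$, and differentiation gives
\[
\partial_rF_k(v)=\big(\partial_rX\cdot\nabla_x\Gamma_k(U)\big)[1,v]+\nabla_\bq G_k(U)\,\partial_rv-\frac{\partial_rJ}J\big(\nabla_{\vr,\bq}G_k-\Gamma_k\big)(U)[1,v].
\]
The formula also holds where $\vr_0=0$, because $\Gamma_k(x,0,0)=\nabla_{\vr,\bq}G_k(x,0,0)$. Uniformly in time, $\|\partial_rX\|_\cB+\|\partial_rJ/J\|_\cB\lesssim\|v_1-v_2\|_\cE$. Hence each term has the form $\Lambda(U)w$, and by \eqref{mult} and Lemma \ref{emb} the bracket in \eqref{prod} is $\lesssim\|v_1-v_2\|_\cE$. Integrating in $r$ and summing the squares in $k$ gives \eqref{lipF}. Finally, $\|F_k(0)\|_{H^1}\lesssim\alpha_k$ by \eqref{Lam}.
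\end{proof}

\subsection{Iteration up to a stopping time}\label{s:it}

For a stopping time $\tau$, define
\[
\sT_\tau v=\cS_1u_0+\cS_2\big(\ind_{[0,\tau]}f(v)\big)+\cS_3\big(\ind_{[0,\tau]}F(v)\big).
\]
If $\tau'\le\tau$, then $\sT_{\tau'}v=\sT_\tau v$ on $[0,\tau']$ by Lemma \ref{energy}(i). Put $p=2m$. By Proposition \ref{maxreg} and Lemma \ref{nonlin}, there are deterministic $\delta,T_0\in(0,1)$ such that
\begin{equation}\label{contr}
\big(\E\|\sT_\tau v_1-\sT_\tau v_2\|_{\cE_\tau}^p\big)^{1/p}\le\tfrac14\big(\E\|v_1-v_2\|_{\cE_\tau}^p\big)^{1/p}
\end{equation}
for all stopping times $\tau\le T_0$ and all progressively measurable $v_i\in\cE$ with $\|v_i\|_{\cE_\tau}\le\delta$. We take $\delta$ so small that $\|v\|_\cE\le\delta$ implies $|M-\Id|\le\frac12$, $|\cA(M)-\bS|\le\frac\mu2$ and
\begin{equation}\label{ell}
\|\Div((\cA(M)-\bS)\nabla w)\|_2\le\tfrac12\|\cL w\|_2\qquad\text{for all }w\in H^2.
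\end{equation}
The last requirement can be met because of \eqref{mult}.

Starting from $v^0=0$ and $\tau_0=T_0$, define
\[
v^{n+1}=\sT_{\tau_n}v^n,\qquad\tau_{n+1}=\tau_n\wedge\inf\big\{t:\|v^{n+1}-v^n\|_{\cE_t}\ge2^{-n-1}\delta\big\}.
\]
By continuity of the running norms, $\|v^n\|_{\cE_{\tau_n}}\le\delta$, so the iteration is well defined. The decreasing limit $\tau=\lim\tau_n$ is a stopping time. The sequence $\ind_{[0,\tau]}v^n$ converges in $\cE$, uniformly in $\omega$, to some $v$ with $\|v\|_{\cE_\tau}\le\delta$. By \eqref{contr}, $v=\sT_\tau v$ on $[0,\tau]$. Thus $v$ solves \eqref{Lag} there.

It remains to bound $\tau$ from below. Let $T\in[0,T_0]$ be $\fF_0$-measurable, and put
\[
d_n=\big(\E\|v^{n+1}-v^n\|_{\cE_{\tau_n\wedge T}}^p\big)^{1/p}.
\]
Applying \eqref{contr} at $\tau_n\wedge T$ gives $d_n\le\frac14d_{n-1}$. If $\tau<T$, then $\tau_{n+1}<T\le\tau_n$ for some $n$, and for this $n$ we have $\|v^{n+1}-v^n\|_{\cE_{\tau_n\wedge T}}\ge2^{-n-1}\delta$. By Chebyshev's inequality,
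\begin{equation}\label{tail}
\PP(\tau<T)\le\sum_n\Big(\frac{2^{n+1}d_n}\delta\Big)^p\lesssim d_0^p\lesssim\E\big(\|\cS_1u_0\|_{\cE_T}+T^{1/m}\big)^{2m}.
\end{equation}
Choose $T=T_0\wedge\inf\{t:\|\cS_1u_0\|_{\cE_t}+t^{1/m}\ge\ep\}$, which is positive. Then $\PP(\tau=0)\lesssim\ep^{2m}$ for every $\ep>0$, so $\tau>0$ a.s.

If $u_0\in H^1$, put $\ell_0=1+\|u_0\|_{H^1}$ and choose $T=\ep\ell_0^{-m}\ind_A$, with $A\in\fF_0$ and $\ep\le T_0$. By \eqref{short} and \eqref{tail},
\[
\PP\big(A\cap[\ell_0^m\tau<\ep]\big)\lesssim\ep^2\,\PP(A).
\]
Integrating this tail bound gives $\E[(\ell_0^m\tau)^{-1}\,|\,\fF_0]\lesssim1$, which implies \eqref{life}.

\subsection{Strong regularity}\label{s:reg}

Let $v$ be the solution just constructed; it vanishes after $\tau$. We now regard $\cA=\cA(M)$, $\Pi=\Pi(M)$ and $\Gamma_k=\Gamma_k(U)$ as given adapted coefficients on $[0,1]$. With $\ell=1+\|v\|_{H^1}$, they satisfy \eqref{Lam} and
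\[
\|\Pi\|_{H^1}\lesssim1,\qquad\|\partial_t\cA\|_2+\|\partial_t\Pi\|_2\lesssim\ell,\qquad\int_0^1\ell^m\,\D t\lesssim1,
\]
all with deterministic constants.

For a.e. $t_0\in(0,1)$, we have $\E\|v(t_0)\|_{H^1}^2<\infty$, and \eqref{Lag} holds at $t_0$ a.s. on $[t_0<\tau]$. Fix such a $t_0$. On $[t_0,1]$, solve the following linear equation in the range of $P_n$:
\begin{gather*}
\D w_n=\mathbf a_n\,\D t+\sum_kP_n(\Gamma_k[1,w_n])\,\D W_k,\qquad w_n(t_0)=P_nv(t_0),\\
P_n(\vr_0\mathbf a_n)=P_n\Div(\cA\nabla w_n-\Pi).
\end{gather*}
Since $P_n$ commutes with $\cL$, the last relation and \eqref{ell} give
\begin{equation}\label{H2}
\|w_n\|_{H^2}\lesssim\|\sqrt{\vr_0}\mathbf a_n\|_2+\|w_n\|_{H^1}+1 .
\end{equation}
For a sufficiently large constant $c_1$, \eqref{poinc} shows that
\[
e_n=c_1+\int_{\tor}\Big(\tfrac12\cA\nabla w_n:\nabla w_n-\Pi:\nabla w_n+\tfrac12\vr_0|w_n|^2\Big)\D y\simeq1+\|w_n\|_{H^1}^2 .
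\]
Recall that $\cA$ is symmetric, and note that $\langle\cA\nabla w_n-\Pi,\nabla\mathbf a_n\rangle=-\|\sqrt{\vr_0}\mathbf a_n\|_2^2$. By It\^o's formula, the drift of $e_n$ is therefore at most
\[
-\|\sqrt{\vr_0}\mathbf a_n\|_2^2+\langle\vr_0w_n,\mathbf a_n\rangle+c\,\ell\big(\|\nabla w_n\|_4^2+\|\nabla w_n\|_2\big)+c\sum_k\|\Gamma_k[1,w_n]\|_{H^1}^2 .
\]
By \eqref{Lam}, the last sum is $\lesssim e_n+\ell^2(1+\|w_n\|_\infty^2)$. By \eqref{GN} and Young's inequality,
\[
\ell\|\nabla w_n\|_4^2+\ell^2\|w_n\|_\infty^2\le\ep\|w_n\|_{H^2}^2+c(\ep)\,\ell^m\|w_n\|_{H^1}^2 .
\]
In view of \eqref{H2}, the drift is at most $c_2\ell^me_n-c_3\|w_n\|_{H^2}^2$, with $c_3>0$. Put $\zeta(t)=\exp(-c_2\int_{t_0}^t\ell^m\,\D r)$, so that $\zeta\simeq1$. Then
\[
\Xi_n(t)=\zeta(t)e_n(t)+c_3\int_{t_0}^t\zeta\,\|w_n\|_{H^2}^2\,\D r
\]
is a nonnegative local supermartingale, hence a supermartingale. In particular, $w_n$ is bounded in $L^2(\Omega\times(t_0,1);H^2)$. The maximal inequality $\PP(\sup\Xi_n>R\,|\,\fF_{t_0})\le\Xi_n(t_0)/R$ gives $\E\sup\Xi_n^{1/2}\le2\,\E\,\Xi_n(t_0)^{1/2}$. Hence
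\[
\E\,\cN_{w_n}(t_0,1)\lesssim1+\E\|v(t_0)\|_{H^1}.
\]
The left-hand side is a convex lower semicontinuous functional of $w_n$, so the bound passes to a weak limit $w$. This limit solves
\[
\D(\vr_0w)=\Div(\cA\nabla w-\Pi)\,\D t+\vr_0\sum_k\Gamma_k[1,w]\,\D W_k,\qquad(\vr_0w)(t_0)=\vr_0v(t_0).
\]
Lemma \ref{energy}(ii), started at $t_0$, shows that $w=v$ on $(t_0,\tau)$. Integrating in $t_0$ and using Lemma \ref{emb}, we conclude that
\[
\E\int_0^\tau t^{1/m}\cN_v(t,\tau)\,\frac{\D t}t\lesssim\E\int_0^1t^{1/m}\big(1+\|v\|_{H^1}\big)\frac{\D t}t\lesssim1 .
\]

If $u_0\in H^1$, run the same argument with $t_0=0$ and the initial value $\ind_{[\|u_0\|_{H^1}\le R]}u_0$. It gives $\cN_v(0,\tau)<\infty$ a.s. on $[\|u_0\|_{H^1}\le R]$, for every $R$. Theorem \ref{lagthm} is proved.

\section{Proof of the main result}\label{s:proof}

We begin with uniqueness. The class of solutions in Definition \ref{d:loc} grows when $s$ decreases or $Y$ increases. If $N=3$ we may therefore pass to the pair (a). If $N\le2$ we may pass to $s'=\min\{s,\frac12\}$ and $q'=\min\{q,2+2s'\}$; this pair is admissible because $1-2/q'\le s'/(1+s')<s'$. So in Subsections \ref{s:flow} and \ref{s:un} we assume
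\begin{equation}\label{red}
s\le\tfrac12,\qquad q\le2+2s\le3 .
\end{equation}

\subsection{The flow of a strong solution}\label{s:flow}

A solution is not assumed to be Lipschitz in space. The momentum equation nevertheless forces its flow to be continuously differentiable.

\begin{Proposition}\label{flow}
Let $(\vr,u,\ft)$ be a local strong pathwise solution. Then a.s. the equation $\partial_tX=u(t,X)$, $X(0,y)=y$, has a unique solution on $[0,\ft]$ for every $y$. The process $X$ is adapted, each $X(t)$ is a $C^1$-diffeomorphism, $\nabla X\in V^2([0,\ft];\cB)$, and $[\nabla X]_{2,I}\to0$ as $|I|\to0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: removing the noise.} Let $|D|=(-\Delta)^{1/2}$ and
\[
z(t)=\int_0^te^{-(t-r)|D|}\ind_{[0,\ft]}\mathbb G(\vr,\vr u)\,\D W .
\]
By \eqref{G}, $\|G_k(\cdot,\vr,\vr u)\|_{W^{1,q}}\lesssim\alpha_k\|(\vr,\vr u)\|_\cB$, and this is a.s. square integrable in time by \eqref{ck}. In particular, $\D z+|D|z\,\D t=\mathbb G\,\D W$ in $L^2$ on $[0,\ft]$.

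The Poisson semigroup maps $L^q$ to $L^4$ with norm $\lesssim1+t^{-\eta}$, where $\eta=N(\frac1q-\frac14)<\frac12$. We also have the standard inequality $\E\|\int\sum_kg_k\,\D W_k\|_4^2\lesssim\E\int\sum_k\|g_k\|_4^2\,\D t$, see \cite{NVW}. Choose $\eta'>0$ with $2\eta+\eta'<1$. Then $\sup_r\int_r^Tt^{-\eta'}(t-r)^{-2\eta}\D t<\infty$ for finite $T$. Stopping when $\int_0^t\|(\vr,\vr u)\|_\cB^2$ reaches a large level and taking expectations, we obtain
\begin{equation}\label{z}
\int_0^\ft t^{-\eta'}\|z\|_{W^{1,4}}^2\,\D t<\infty\qquad\text{a.s.}
\end{equation}

From now on $\omega$ is fixed, and constants may depend on it. The function $g=\vr u-z$ satisfies
\[
\partial_tg+\cL u=h:=|D|z-\Div(\vr u\otimes u)-a\nabla\vr^\gamma .
\]
By \eqref{ck} and \eqref{z}, $h\in L^1(0,\ft;Y)$. Moreover, $\|\Div(\vr u\otimes u)\|_2\lesssim\|u\|_\cB\|u\|_{H^1}$ and $W^{1,4}\hookrightarrow\cB$. Put $\Psi=\nabla^2\cL^{-1}g$. After enlarging the summable sequence $(c_k)$ of \eqref{ck}, we have
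\begin{equation}\label{Psi}
\nabla^2u=\nabla^2\cL^{-1}h-\partial_t\Psi,\qquad\|\Psi\|_{L^2(I_k;\cB)}+|I_k|^{1/m}\|\partial_t\Psi\|_{L^2(I_k;L^2)}\le c_k .
\end{equation}

\emph{Step 2: estimates for the mollified flow.} Let the subscript $\ep$ denote mollification in space. Let $X$ be the flow of $u_\ep$ that equals the identity at a time $t_0\in[0,\ft)$, and let $M=\nabla X$. Suppose that
\begin{equation}\label{boot}
\|M-\Id\|_{V^2([t_0,t_1];\cB)}\le\tfrac12 ,
\end{equation}
and let $I\subset[t_0,t_1]$ be an interval. With $\Theta=\Psi_\ep\circ X$, \eqref{Psi} gives
\[
\mathbb H:=(\nabla^2u_\ep)\circ X=-\partial_t\Theta+\big(\nabla^2\cL^{-1}h_\ep+u_\ep\cdot\nabla\Psi_\ep\big)\circ X .
\]
The norm of the last term in $Y$ is $\lesssim\|h\|_Y+\|u\|_\infty\|\Psi\|_\cB$, a fixed function in $L^1(0,\ft)$.

Since $\partial_t\Theta=(\partial_t\Psi_\ep+u_\ep\cdot\nabla\Psi_\ep)\circ X$, estimates \eqref{mult} and \eqref{Psi} show that, on $I\cap I_k$,
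\[
\|\Theta\|_{L^2L^\infty}\lesssim c_k,\qquad\|\partial_t\Theta\|_{L^2L^2}\lesssim|I_k|^{-1/m}c_k .
\]
For $\beta=2/q$, condition \eqref{red} gives $\beta-\frac12\ge\beta/m>0$. Thus Lemma \ref{time}(iv) yields
\[
\|\ind_{I\cap I_k}\partial_t\Theta\|_{*Y}\lesssim\min\{1,|I|/|I_k|\}^{\beta-1/2}c_k .
\]
Summing over $k$, we get $\|\ind_I\mathbb H\|_{*Y}\le\varpi(|I|)$. Here and below, $\varpi$ denotes a nondecreasing function with $\varpi(0+)=0$ that is independent of $\ep$, $t_0$ and $t_1$.

The matrix $\mathbb B=(\nabla u_\ep)\circ X$ satisfies $\nabla\mathbb B=\mathbb HM$. So $\mathbb B$ is the sum of $\Delta^{-1}\Div(\mathbb HM)$ and its spatial mean, which is $\lesssim\|\nabla u\|_2$. By Lemma \ref{time}(i), (ii) and \eqref{boot}, $\|\ind_I\mathbb B\|_{*\cB}\le\varpi(|I|)$. As $\partial_tM=\mathbb BM$, the same lemma gives
\begin{equation}\label{modul}
[M]_{2,I}\le\varpi(|I|).
\end{equation}
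For fixed $\ep$, the left-hand side of \eqref{boot} is continuous in $t_1$ and vanishes at $t_1=t_0$. Hence \eqref{boot} and \eqref{modul} hold whenever $\varpi(t_1-t_0)<\frac14$.

\emph{Step 3: passage to the limit.} On such an interval, a subsequence of the flows converges uniformly by the Arzel\`a--Ascoli theorem. The limit is a flow of $u$, since $u_\ep\to u$ in $L^2(0,\ft;C(\tor))$. Bounds \eqref{boot} and \eqref{modul} persist by \eqref{HB}, so the limit consists of $C^1$-diffeomorphisms. Composing finitely many such flows gives a flow $X$ on $[0,\ft]$ with the stated regularity.

The inverse $Z$ is continuous in time with values in $C^1$. By \eqref{transp}, whose proof is pathwise, $\partial_tZ=-u\cdot\nabla Z\in L^2(0,\ft;C(\tor))$. The chain rule shows that $Z$ is constant along every integral curve of $u$, so integral curves are unique. Consequently the flows of $u_\ep$ started at time $0$ converge to $X$ without extraction of a subsequence, and $X$ is adapted.
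\end{proof}

By Lemma \ref{equiv}, $v=u\circ X\in L^m(0,\ft;H^1)$ solves \eqref{Lag}, and $\vr\circ X=\vr_0/J$. In particular, a positive density stays positive.

\subsection{Uniqueness}\label{s:un}

We first show that two solutions with the same data agree up to a positive stopping time. By conditioning on events in $\fF_0$, we may assume \eqref{K}.

Let $(\vr,u,\ft)$ be one of the solutions, with $v$ and $M$ as above. By Proposition \ref{flow}, the adapted function
\[
t\mapsto\|M-\Id\|_{V^2([0,t];\cB)}+\|v\|_{L^m(0,t;H^1)}
\]
is continuous and vanishes at $0$. Let $\tau>0$ be the minimum of $\ft\wedge T_0$ and the first time this function reaches a small constant $\delta'$. Since $s\le\frac12$, estimate \eqref{prod} with $w=[1,v]$ bounds $\ind_{[0,\tau]}F(v)$ in $\cG$, uniformly in $\omega$. Keep $M$ and $F(v)$ fixed, and consider the affine map
\[
w\mapsto\cS_1u_0+\cS_2\Big(\ind_{[0,\tau]}\big((\cA(M)-\bS)\nabla w-\Pi(M)\big)\Big)+\cS_3\big(\ind_{[0,\tau]}F(v)\big).
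\]
For small $\delta'$ it is a.s. a contraction of $\cE$, by Proposition \ref{maxreg} and Lemma \ref{time}(ii). Its fixed point is progressively measurable, being the limit of the iterates. By Lemma \ref{energy}(ii), the fixed point equals $v$ on $[0,\tau]$. Thus $\ind_{[0,\tau]}v\in\cE$.

For two solutions there is therefore a stopping time $0<\tau'\le T_0$ with $\|v_i\|_{\cE_{\tau'}}\le\delta$, $i=1,2$. Both $v_i$ are fixed points of $\sT_{\tau'}$ on $[0,\tau']$, so they agree there by \eqref{contr}. The flows, the densities and the Eulerian velocities then agree as well.

Now let $\fs\le\ft_1\wedge\ft_2$ be the largest time up to which the solutions $(\vr_i,u_i,\ft_i)$ agree. It is a positive stopping time. By continuity, the densities and momenta have common values $\vr_\fs$, $\bq_\fs$ at time $\fs$. Since $u_1$ is essentially bounded in $H^1$ near $\fs$, weak compactness gives $\bq_\fs=\vr_\fs u_\fs$ for some $u_\fs\in H^1$. We choose $u_\fs$ of least norm. It is the limit of the minimizers of $\|w\|_{H^1}^2+n\|\vr_\fs w-\bq_\fs\|_2^2$, and hence is $\fF_\fs$-measurable.

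Suppose that $[\fs<\ft_1\wedge\ft_2]$ has positive probability. Condition on this event and shift time by $\fs$. We obtain two local strong pathwise solutions with data $(\vr_\fs,u_\fs)$, driven by $W(\fs+\cdot)-W(\fs)$. The mass is conserved, hence positive. By the first part, the solutions agree beyond $\fs$, which is a contradiction. So $\fs=\ft_1\wedge\ft_2$ a.s.

\subsection{Existence of a local strong solution}\label{s:ex}

Assume \eqref{K}, and let $v,\tau$ be given by Theorem \ref{lagthm}. Since $\|M-\Id\|_\infty\le\frac12$, each $X(t)$ is a $C^1$-diffeomorphism of the torus. Put $\vr=(\vr_0/J)\circ Z$ and $u=v\circ Z$, where $Z=X^{-1}$. Then $\vr\in C([0,\tau];\cB)$. From $\nabla u=(\nabla v\,M^{-1})\circ Z$ and \eqref{mult} we get $\cN_u\lesssim\cN_v$. By Lemma \ref{equiv}, $(\vr,u,\tau)$ is a local strong pathwise solution. If $u_0\in H^1$, it satisfies $\cN_u(0,\tau)<\infty$ and \eqref{life}.

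For general data, $\Omega$ is, up to a null set, a countable disjoint union of events in $\fF_0$ on each of which \eqref{K} holds for some $K$. We solve the problem conditionally on each event and paste the solutions together.

\subsection{Existence of a maximal strong solution}

Let $\mathcal T$ be the set of stopping times of all local strong pathwise solutions with the given data. It is nonempty, and by uniqueness it is closed under finite maxima. So there is an increasing sequence $(\ft_R)$ in $\mathcal T$ that converges to $\ft=\operatorname{ess\,sup}\mathcal T$. The corresponding solutions define $(\vr,u)$ on $[0,\ft)$, and every local solution is a restriction of this pair. It remains to prove \eqref{blow}.

Fix $K\in\mathbb N$, put $\ell(t)=1+\|u(t)\|_{H^1}$, and consider the events
\[
A_t=\Big[\,t<\ft,\quad\int\vr_0\,\D x\ge\frac1K,\quad\|\vr(t)\|_\cB\le K,\quad\int_0^t\ell^m\,\D r\le K\Big]\in\fF_t .
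\]
For a.e. $t>0$ the following holds a.s. on $A_t$: $u(t)\in H^1$, and the momentum at time $t$ equals $\vr(t)u(t)$. For such $t$ with $\PP(A_t)>0$, apply Subsection \ref{s:ex} conditionally on $A_t$, with initial time $t$ and data $(\vr(t),u(t))$. Let $\tau$ be the resulting existence time.

Concatenating solutions shows that, for each $R$, the stopping time equal to $t+\tau$ on $A_t\cap[t<\ft_R]$ and to $t\wedge\ft_R$ elsewhere belongs to $\mathcal T$. Hence $\ft-t\ge\tau$ on $A_t$, and \eqref{life} gives
\[
\E\Big[\frac{\ind_{A_t}}{\ft-t}\Big]\le c(K)\,\E\big[\ind_{A_t}\ell(t)^m\big].
\]
Integrating in $t$ and using the definition of $A_t$, we obtain
\begin{equation}\label{fin}
\E\int_0^\ft\frac{\ind_{A_t}}{\ft-t}\,\D t\le c(K)\,K<\infty .
\end{equation}
Suppose that $\ft(\omega)<\infty$ and that the quantity in \eqref{blow} is finite at $\omega$. Then, for large $K$, $\omega$ belongs to $A_t$ for all $t<\ft(\omega)$, and the time integral in \eqref{fin} diverges. Such $\omega$ therefore form a null set, which proves \eqref{blow}.

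By \eqref{ck}, no local solution can reach a time at which \eqref{blow} holds. So any two maximal solutions have the same $\ft$. The last two assertions of Theorem \ref{main} were obtained in Subsections \ref{s:ex} and \ref{s:flow}. The proof of Theorem \ref{main} is complete.

\subsection{Proof of Proposition \ref{sharp}}

We use the pair (a). The problem is now deterministic, and $f(0)=-a\Id$ is constant. So $v^1=\cS_1u_0$ in Subsection \ref{s:it}. If $\|u_0\|_{B^{1/2}_{2,1}}\lesssim\ep$ with $\ep$ small, then \eqref{contr} shows that the iteration is never stopped and that $\|v\|_{\cE_{T_0}}\lesssim\ep$. Since $\vr\circ X=1/J$, Lemma \ref{emb} gives the first assertion.

By \eqref{lipf}, $\|v-\cS_1u_0\|_{\cE_t}\lesssim(\ep+t^{1/4})\ep$. Expanding the determinant, we get, uniformly in $y$,
\begin{equation}\label{Jac}
J(t)=1+\int_0^t\Div\cS_1u_0\,\D r+O(\ep^2+\ep t^{1/4}).
\end{equation}
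Let $\mathcal Z_l=\{k\in\mathbb Z^3:2^l\le|k|<2^{l+1}\}$ and
\[
u_0^n=\ep\nabla\psi_n,\qquad\psi_n(y)=\frac1n\sum_{l=n+1}^{2n}\frac1{\#\mathcal Z_l}\sum_{k\in\mathcal Z_l}\cos(k\cdot y).
\]
Then $\psi_n(0)=1$, and $\|u_0^n\|_{B^{1/2}_{2,r}}\simeq\ep\,n^{1/r-1}$ for $1\le r\le\infty$. With $\nu=\lambda+\frac43\mu$ we have $\cS_1u_0^n=\ep\nabla e^{\nu t\Delta}\psi_n$. The integral in \eqref{Jac} thus equals $\frac\ep\nu(e^{\nu t\Delta}\psi_n-\psi_n)$. For $t_n=2^{-n}$ we have $|e^{\nu t_n\Delta}\psi_n|\le e^{-\nu2^n}$. Therefore, if $\ep$ is fixed small enough,
\[
\limsup_{n\to\infty}J^n(t_n,0)\le1-\frac\ep\nu+c\,\ep^2<1 .
\]
Since $\vr^n\circ X^n=1/J^n$, the second assertion follows. \qed

\begin{thebibliography}{99}\small

\bibitem{AV} A.~Agresti and M.~Veraar. Stochastic Navier--Stokes equations for turbulent flows in critical spaces. \emph{Comm. Math. Phys.} 405, 2024.

\bibitem{AKX} M.~S.~Ayd{\i}n, I.~Kukavica and F.~Xu. Almost global existence for the stochastic Navier--Stokes equations with small $H^{1/2}$ data. Preprint, 2025.

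\bibitem{BFHrel} D.~Breit, E.~Feireisl and M.~Hofmanov\'a. Compressible fluids driven by stochastic forcing: the relative energy inequality and applications. \emph{Comm. Math. Phys.} 350:443--473, 2017.

\bibitem{BFH} D.~Breit, E.~Feireisl and M.~Hofmanov\'a. Local strong solutions to the stochastic compressible Navier--Stokes system. \emph{Comm. Partial Differential Equations} 43:313--345, 2018. Numbering refers to arXiv:1606.05441.

\bibitem{BFHbook} D.~Breit, E.~Feireisl and M.~Hofmanov\'a. \emph{Stochastically Forced Compressible Fluid Flows}. De Gruyter, 2018.

\bibitem{BH} D.~Breit and M.~Hofmanov\'a. Stochastic Navier--Stokes equations for compressible fluids. \emph{Indiana Univ. Math. J.} 65:1183--1250, 2016.

\bibitem{BM} D.~Breit and P.~R.~Mensah. Stochastic compressible Euler equations and inviscid limits. arXiv:1802.07186.

\bibitem{CCK} Y.~Cho, H.~J.~Choe and H.~Kim. Unique solvability of the initial boundary value problems for compressible viscous fluids. \emph{J. Math. Pures Appl.} 83:243--275, 2004.

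\bibitem{Da07} R.~Danchin. Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density. \emph{Comm. Partial Differential Equations} 32:1373--1397, 2007.

\bibitem{Da14} R.~Danchin. A Lagrangian approach for the compressible Navier--Stokes equations. \emph{Ann. Inst. Fourier} 64:753--791, 2014.

\bibitem{DHZ} G.~Del Sarto, M.~Hieber and T.~Z\"ochling. Noise-driven free boundaries in the compressible Navier--Stokes equations. arXiv:2605.07953.

\bibitem{De} B.~Desjardins. Regularity of weak solutions of the compressible isentropic Navier--Stokes equations. \emph{Comm. Partial Differential Equations} 22:977--1008, 1997.

\bibitem{GLLZ} H.~Gong, J.~Li, X.-G.~Liu and X.~Zhang. Local well-posedness of isentropic compressible Navier--Stokes equations with vacuum. arXiv:1905.07851.

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch. Well-posedness and scattering for the KP-II equation in a critical space. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26:917--941, 2009.

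\bibitem{Ho} D.~Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120:215--254, 1995.

\bibitem{Hu} X.~Huang. On local strong and classical solutions to the three-dimensional barotropic compressible Navier--Stokes equations with vacuum. arXiv:1905.11809.

\bibitem{KTW} K.~H.~Karlsen, H.~Tang and F.-Y.~Wang. Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows. arXiv:2605.16963.

\bibitem{KT} H.~Koch and D.~Tataru. Dispersive estimates for principally normal pseudodifferential operators. \emph{Comm. Pure Appl. Math.} 58:217--284, 2005.

\bibitem{Li} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{NVW} J.~van Neerven, M.~Veraar and L.~Weis. Stochastic integration in UMD Banach spaces. \emph{Ann. Probab.} 35:1438--1478, 2007.

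\bibitem{Sm} S.~Smith. Random perturbations of viscous compressible fluids: global existence of weak solutions. arXiv:1504.00951.

\bibitem{St} E.~M.~Stein. Editor's note: the differentiability of functions in $\R^n$. \emph{Ann. of Math.} 113:383--385, 1981.

\bibitem{WQ} Y.~Wang and Z.~Qiu. Strong solution for compressible liquid crystal system with random force. arXiv:2003.06074.

\bibitem{Yo} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67:251--282, 1936.

\end{thebibliography}
\end{document}
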